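\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title{\bf\Large The Kleitman--West problem under $(t,p)$-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large can the sum of the $p$-th powers of the degrees of the $t$-sets be in an $r$-graph of given edge density? We answer this question asymptotically, at every density and for every real $p\ge2$, whenever $r-t$ divides $r$. This includes the codegree case $t=r-1$ in every uniformity. The maximum is attained by a clique or by the complement of a clique, and every nearly extremal $r$-graph is close to one of the two. The result unifies the asymptotic Ahlswede--Katona theorem, the Reiher--Wagner theorem on stars, and the recent solution of the dense Kleitman--West problem. It settles these cases of a problem of Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko in the dense range.

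The divisibility condition cannot simply be dropped. For $t\le2r/3$, the two constructions give the maximum at all densities and for all $p\ge2$ if and only if $r-t$ divides $r$.

\medskip\noindent
\textbf{Keywords:} hypergraphs, degree powers, Kleitman--West problem, sunflowers, stability.
\end{abstract}

\section{Introduction}
An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. The \textbf{degree} $d_\cH(T)$ of a set $T$ is the number of edges containing it. For $r>t\ge1$ and $p>0$, Chen--I\v{l}kovi\v{c}--Le\'on--Liu--Pikhurko~\cite{CILLP} studied the \textbf{$(t,p)$-norm}
\[
\norm{\cH}_{t,p}:=\sum_{T\in\binom{V(\cH)}{t}}d_\cH(T)^p
\]
of $r$-graphs with forbidden subgraphs. If $\cH$ has $n$ vertices, we normalize its size and its norm by
\[
\alpha(\cH):=\frac{r!\,|\cH|}{n^r}
\qquad\text{and}\qquad
N_{t,p}(\cH):=\frac{t!\,((r-t)!)^p\,\norm{\cH}_{t,p}}{n^{t+p(r-t)}}.
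\]

The last problem in~\cite{CILLP} asks for the extreme value of the norm when the numbers of vertices and edges are prescribed.\footnote{The problem is printed with a minimum, but is described there as an extension of the Kleitman--West problem, which asks for the maximum. For $p\ge1$ the minimum of $N_{t,p}$ at density $\alpha$ is $\alpha^p+o(1)$, by Jensen's inequality and a random construction.} Several of its cases have a long history. For graphs, Ahlswede--Katona~\cite{AK} found the maximum when $p=2$. Reiher--Wagner~\cite{RW} found it asymptotically for every integer $p\ge2$, and the cases $p\le30$ were also treated by Kenyon--Radin--Ren--Sadun~\cite{KRRS}.

For hypergraphs, the case $(t,p)=(r-1,2)$ is the edge-isoperimetric problem in the Johnson graph, known as the Kleitman--West problem (see~\cite{Har,AC}). Its asymptotic solution was given recently by Zeng~\cite{Zeng}. The case $(t,p)=(1,2)$ is solved in~\cite{Deg}. Both results concern squares. Here we treat all real exponents $p\ge2$.

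\subsection{Quasi-cliques and quasi-stars}
A \textbf{quasi-clique} consists of all $r$-sets inside some set of vertices, and a \textbf{quasi-star} is the complement of a quasi-clique. For real $\nu\ge1$ and $\alpha\in[0,1]$, put $u:=(1-\alpha)^{1/\nu}$ and
\[
C_\nu(\alpha):=\alpha^{1+\frac{p-1}{\nu}},\qquad
S_\nu(\alpha):=1-u^{\nu-1}+u^{\nu-1}(1-u)^p,\qquad
M_\nu:=\max\{C_\nu,S_\nu\}.
\]
If $\nu=r/(r-t)$, then quasi-cliques and quasi-stars of density $\alpha+o(1)$ have $N_{t,p}=C_\nu(\alpha)+o(1)$ and $N_{t,p}=S_\nu(\alpha)+o(1)$, respectively. Our main result is the following inequality, which has no error term.

\begin{theorem}\label{THM:main}
Let $r>t\ge1$ be integers, $p\ge2$ be a real number, and $k:=\lceil r/(r-t)\rceil$. Every $r$-graph $\cH$ satisfies
\[
N_{t,p}(\cH)\le M_k(\alpha(\cH)).
\]
In particular, suppose that $r-t$ divides $r$. Then for every $\alpha\in[0,1]$, the maximum of $N_{t,p}$ over $n$-vertex $r$-graphs with $(\alpha+o(1))\binom nr$ edges is $M_k(\alpha)+o(1)$.
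\end{theorem}

\noindent\textbf{Remarks.}
The cases $p=2$, and $k=2$ with $p$ an integer, under the divisibility condition, can also be deduced from~\cite{Zeng} and~\cite{RW} by treating $(r-t)$-tuples as vertices. Without divisibility, the maximum lies between $M_\nu$ and $M_{\lceil\nu\rceil}$, where $\nu=r/(r-t)$. For fixed $p$ and $\alpha\in(0,1)$, both bounds equal
\[
\alpha-\frac{1+o(1)}{\nu}\min\left\{(p-1)\alpha\log\frac1\alpha,\ (1-\alpha)\log\frac1{1-\alpha}\right\}
\quad\text{as }\nu\to\infty.
\]

We also prove the corresponding stability theorem.

\begin{theorem}\label{THM:stab}
Suppose that $r>t\ge1$, $k:=r/(r-t)$ is an integer, and $p\ge2$. For every $\delta>0$ there exist $\varepsilon>0$ and $n_0$ such that the following holds. Every $r$-graph $\cH$ on $n\ge n_0$ vertices with $N_{t,p}(\cH)\ge M_k(\alpha(\cH))-\varepsilon$ differs from a quasi-clique or a quasi-star in at most $\delta n^r$ edges.
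\end{theorem}

For integer $p$, the quantity $N_{t,p}(\cH)$ is the homomorphism density in $\cH$ of the $r$-uniform \textbf{sunflower} with $p$ petals and a core of size $t$. So Theorem~\ref{THM:main} extends the Reiher--Wagner theorem to hypergraphs.

\begin{corollary}
Fix an $r$-uniform sunflower with a nonempty core whose petal size divides $r$. At every edge density, its density is asymptotically maximized by a quasi-clique or a quasi-star.
\end{corollary}

\subsection{The divisibility condition}
When $t\le2r/3$, divisibility is necessary as well as sufficient for these two constructions to be optimal for all $p\ge2$.

\begin{theorem}\label{THM:counter}
Suppose that $\nu:=r/(r-t)$ lies in $(1,2)\cup(2,3)$. For every sufficiently large $p$ there exist $\alpha\in(0,1)$ and $r$-graphs $\cH_n$ with $\alpha(\cH_n)\to\alpha$ and $\lim N_{t,p}(\cH_n)>M_\nu(\alpha)$.
\end{theorem}

We prove Theorem~\ref{THM:main} by induction through links. This reduces it to a sharp inequality for one random variable with values in $[0,1]$. Zeng's treatment of squares~\cite{Zeng} also rests on a sharp inequality for bounded random variables. To prove ours, we first move to a density at which the two constructions tie. We then show that an optimal random variable takes only two values, using a deformation modelled on the shadow systems of Rogers--Shephard~\cite{RS}. A one-parameter problem remains.

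Section~\ref{SEC:prelim} collects preliminary results, and Section~\ref{SEC:key} proves the inequality for random variables. The three theorems are deduced in Section~\ref{SEC:proofs}. Section~\ref{SEC:remarks} describes the cases that remain open.

\section{Preliminaries}\label{SEC:prelim}
Throughout, $p\ge2$ is real and $q:=p-1$. For $x\in(0,1]$ let
\[
\tau(x):=(1-x)^q,\qquad
\psi(x):=\frac{1-(1-x)^p}{x},\qquad
\chi(x):=\psi(x)-1=\frac{(1-x)(1-\tau(x))}{x},
\]
\[
\theta(x):=\frac{\psi(x)-p\tau(x)}{1-\tau(x)}=\frac1x-\frac{q\tau(x)}{1-\tau(x)}.
\]
Since $\psi(x)=p\int_0^1(1-sx)^q\,ds$, the function $\psi$ decreases strictly from $\psi(0):=p$ to $\psi(1)=1$. In particular, $0\le\chi\le q$. Direct calculation gives
\begin{equation}\label{eq:S}
S_k(1-u^k)=1-u^k\psi(u)
\qquad\text{and}\qquad
S_k'(1-u^k)=\frac{(k-1)\psi(u)+p\tau(u)}{k}.
\end{equation}
Thus $C_k$, $S_k$ and $M_k$ are strictly convex, and each of them fixes $0$ and $1$. Note that $C_1=S_1$. For $k\ge2$, the derivatives at the endpoints show that
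\begin{equation}\label{eq:ends}
S_k>C_k\ \text{ just above }0,\qquad S_k<C_k\ \text{ just below }1.
\end{equation}

\begin{fact}\label{FACT:theta}
The function $\theta$ is positive, nonincreasing and at most $p/2$. Moreover,
\[
\frac{1-\chi(x)/q}{x}\le\theta(x)\le\psi(x).
\]
\end{fact}
\begin{proof}
Integration by parts shows that $\theta(x)/p$ is the mean of the probability density on $[0,1]$ proportional to $s\mapsto(1-sx)^{p-2}$. For $0\le x<x'$, the ratio $\left((1-sx')/(1-sx)\right)^{p-2}$ is nonincreasing in $s$. So this mean is nonincreasing in $x$, and it equals $1/2$ at $x=0$.

The two inequalities are equalities at $x=1$. Let $x<1$. Since $\psi=1/x-\tau(1-x)/x$, the upper bound is equivalent to $\chi\le q$. The lower bound is equivalent to $1-\tau\ge qx(1-x)^{(q-1)/2}$. With $1-x=e^{-2y}$, this reads $\sinh(qy)\ge q\sinh y$, which holds as $q\ge1$.
\end{proof}

An \textbf{$r$-kernel} is a symmetric function $W\colon\Omega^r\to[0,1]$, where $\Omega$ is a finite probability space. For $0\le t<r$, let $D_t=D_t(W)$ be the conditional expectation of $W$ given its first $t$ arguments. The indicator function of an $r$-graph $\cH$, with the uniform measure on $V(\cH)$, is an $r$-kernel with
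\[
\E W=\alpha(\cH)\qquad\text{and}\qquad \E D_t^p=N_{t,p}(\cH).
\]
The next lemma is the easy direction of the Gale--Ryser theorem~\cite{Gale,Ryser}.

\begin{lemma}\label{LEM:GR}
Let $W$ be an $r$-kernel, $1\le t<r$, and $\Phi\colon[0,1]\to\mathbb R$ be continuous and convex. Then
\[
\E\,\Phi(D_{r-t})\le\int_0^1\Phi\big(\Prob(D_t>y)\big)\,dy.
\]
\end{lemma}
\begin{proof}
Equality holds for affine $\Phi$, so it suffices to treat $\Phi(z)=(z-c)_+$. Let $A:=\{D_{r-t}>c\}\subset\Omega^{r-t}$ have measure $a$. Integrating $W$ over $\Omega^t\times A$ in both orders gives
\[
\E[D_{r-t}1_A]\le\E\min\{D_t,a\}=\int_0^a\Prob(D_t>y)\,dy.
\]
Hence $\E(D_{r-t}-c)_+\le\int_0^a(\Prob(D_t>y)-c)\,dy\le\int_0^1(\Prob(D_t>y)-c)_+\,dy$.
\end{proof}

From now on random variables take values in $[0,1]$, and we identify those with the same law. For $s\in(0,1]$ and an integer $k\ge0$, define
\[
\I_s^kZ:=\begin{cases}sZ&\text{with probability }s^k,\\0&\text{otherwise,}\end{cases}
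\qquad
\U_s^kZ:=\begin{cases}1-s(1-Z)&\text{with probability }s^k,\\1&\text{otherwise,}\end{cases}
\]
where the choice is independent of $Z$. Both operations are injective on laws. They arise as follows. Given a $(k+1)$-kernel, add a point of mass $1-s$ to $\Omega$, and let the kernel be $0$ (respectively $1$) whenever an argument is the new point. Then $D_k$ becomes $\I_s^kD_k$ (respectively $\U_s^kD_k$).

\begin{lemma}\label{LEM:scale}
Let $0<\E Z<1$ and $s\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $\E Z^p\ge C_{k+1}(\E Z)$, then the same holds with $\I_s^kZ$ in place of $Z$.
\item If $\E Z^p\ge S_{k+1}(\E Z)$, then the same holds with $\U_s^kZ$ in place of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), both sides are multiplied by $s^{k+p}$. For (ii), let $Y:=1-Z$ and $\E Y=u^{k+1}$, and let $\E^*$ denote expectation with density $Y/\E Y$. By~\eqref{eq:S}, we are given $\E^*\psi(Y)\le\psi(u)$, and we must show $\E^*\psi(sY)\le\psi(su)$. This follows from Jensen's inequality if the increasing function defined by $\psi(x)\mapsto\psi(sx)$ is concave. As $\psi$ decreases, it suffices that $\psi'(sx)/\psi'(x)$ is nondecreasing in $x$.

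We have $\psi'(x)=-pq\,x^{-2}J(x)$, where $J(x):=\int_0^xy(1-y)^{p-2}\,dy$. The function
\[
\frac{J(x)}{xJ'(x)}=\int_0^1z\left(\frac{1-zx}{1-x}\right)^{p-2}dz
\]
is nondecreasing on $(0,1)$. So $\log J$ is a concave function of $\log x$, and $J(sx)/J(x)$ is nondecreasing, as required.
\end{proof}

The following lemma provides the convexity behind our deformation.

\begin{lemma}\label{LEM:T}
Let $0\le a<b$ and
\[
T(y):=\frac{b^p-y^p}{b-y}-\frac{y^p-a^p}{y-a}.
\]
Then $T$ is positive and $1/T$ is convex on $(a,b)$.
\end{lemma}
\begin{proof}
Positivity follows from the strict convexity of $y^p$. If $p=2$, then $T$ is constant. So let $p>2$, and assume by continuity that $a>0$. Differentiating
\[
T(y)=p\int_0^1\big((y+s(b-y))^q-(y+s(a-y))^q\big)\,ds
\]
shows that $T$ is strictly increasing. Fix $a<y_1<y_2<b$, and let $L$ be the affine function that agrees with $1/T$ at $y_1$ and $y_2$. Its slope is negative. For $y>0$ let
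\[
P(y):=L(y)\big((y-a)b^p+(b-y)a^p-(b-a)y^p\big)-(y-a)(b-y).
\]
This is a linear combination of $1,y,y^2,y^p,y^{p+1}$ in which $y^{p+1}$ has a positive coefficient. By Descartes' rule of signs for real exponents, $P$ has at most four positive zeros, counted with multiplicity. These are $a,y_1,y_2,b$, so $P>0$ on $(y_1,y_2)$. Since $P(y)=(y-a)(b-y)(L(y)T(y)-1)$ on $(a,b)$, we get $1/T<L$ on $(y_1,y_2)$.
\end{proof}

The following two results are used only for Theorem~\ref{THM:stab}.

\begin{theorem}\label{THM:KK}
Fix $x\in(0,1]$ and positive integers $j\le r$ and $t$, and let $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Kruskal--Katona~\cite{Kru,Kat})} The edges of an $r$-graph of size $(x^r+o(1))\binom nr$ contain at least $(x^j+o(1))\binom nj$ distinct $j$-sets.
\item \textup{(Keevash~\cite{Kee})} Suppose that a $t$-graph has $(x^t+o(1))\binom nt$ edges and at least $(x^{t+1}+o(1))\binom n{t+1}$ complete subgraphs on $t+1$ vertices. Then some set of $(x+o(1))n$ vertices contains all but $o(n^t)$ of its edges.
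\end{enumerate}
\end{theorem}

\section{An inequality for random variables}\label{SEC:key}
For an integer $k\ge1$ and a random variable $D$, let
\[
V_k(D):=\int_0^1M_k\big(\Prob(D>y)\big)\,dy.
\]
We call $\I_b^k1$ the \textbf{clique law} of mean $b^{k+1}$, and $\U_u^k0$ the \textbf{star law} of mean $1-u^{k+1}$. At mean $\alpha$, their $p$-th moments are $C_{k+1}(\alpha)$ and $S_{k+1}(\alpha)$. Our induction hypothesis will be
\begin{equation*}\tag{$\mathrm K_k$}
\E D_{k-1}(W)^p\le M_k(\E W)\quad\text{for every $k$-kernel }W.
\end{equation*}
At each density, equality is attained by one of the two kernels obtained by adding a point, as in Section~\ref{SEC:prelim}, to a constant kernel $1$ or $0$.

\begin{proposition}\label{PROP:key}
Let $k\ge1$ and assume $(\mathrm K_k)$. Suppose that $\alpha:=\E D\in(0,1)$ and
\begin{equation}\label{eq:hyp}
\min\{\E D^p,\ V_k(D)\}\ge M_{k+1}(\alpha).
\end{equation}
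Then $D$ has the clique law or the star law. Consequently, every $D$ satisfies
\[
\min\{\E D^p,\ V_k(D)\}\le M_{k+1}(\E D).
\]
\end{proposition}

The proof uses two elementary inequalities, whose proofs are postponed to Section~\ref{SUBSEC:ineq}.

\begin{lemma}\label{LEM:cross}
Let $k\ge1$ and $u\in(0,1)$. If $S_{k+1}(1-u^{k+1})\ge C_{k+1}(1-u^{k+1})$, then $S_k(1-u^k)\ge C_k(1-u^k)$.
\end{lemma}

\begin{lemma}\label{LEM:num}
Let $k\ge2$ be an integer, $w\in(0,1)$, $g:=w+\dots+w^k$ and $X:=\chi(w)/q$. If $pg\le k$ and $S_k(1-w^k)>C_k(1-w^k)$, then
\[
\frac{g}{kw}(1-X)+\frac{kq}{p}X\ge1.
\]
\end{lemma}

\subsection{Moving to a density where the constructions tie}
We first show that it suffices to prove Proposition~\ref{PROP:key} when $C_{k+1}(\alpha)=S_{k+1}(\alpha)$.

Let $D$ satisfy~\eqref{eq:hyp}. For $y\in[0,1]$, let $W_y$ be a $k$-kernel of density $\Prob(D>y)$ attaining equality in $(\mathrm K_k)$, chosen as above. Pick $y$ uniformly at random and then sample $D_{k-1}(W_y)$. The resulting variable $Z$ satisfies $\E Z=\alpha$ and $\E Z^p=V_k(D)$. For $y\in[0,1)$ we have
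\[
\Prob(\I_s^kD>sy)=s^k\,\E W_y
\qquad\text{and}\qquad
\Prob(\U_s^kD>1-s+sy)=1-s^k(1-\E W_y).
\]
These are the densities of the two kernels obtained by adding a point of mass $1-s$ to $W_y$. Applying $(\mathrm K_k)$ to those kernels and integrating, we obtain
\begin{align*}
V_k(\I_s^kD)&\ge s\,\E(\I_s^{k-1}Z)^p=\E(\I_s^kZ)^p,\\
V_k(\U_s^kD)&\ge1-s+s\,\E(\U_s^{k-1}Z)^p=\E(\U_s^kZ)^p.
\end{align*}

Suppose that $C_{k+1}(\alpha)>S_{k+1}(\alpha)$. By~\eqref{eq:ends}, the two functions agree at $s^{k+1}\alpha$ for some $s\in(0,1)$. Lemma~\ref{LEM:scale}(i), applied to $D$ and to $Z$, shows that $\I_s^kD$ satisfies~\eqref{eq:hyp} at this mean. By the tied case, it has the clique law or the star law. It has an atom at $0$, so it has the clique law, and hence so does $D$.

If $C_{k+1}(\alpha)<S_{k+1}(\alpha)$, the two functions agree at $1-s^{k+1}(1-\alpha)$ for some $s\in(0,1)$. The same argument with $\U_s^k$ and Lemma~\ref{LEM:scale}(ii) shows that $D$ has the star law.

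\subsection{Reduction to two values}
From now on let $\alpha=1-u^{k+1}$ and $\mu:=C_{k+1}(\alpha)=S_{k+1}(\alpha)$. Note that $\mu>\alpha^p$. The laws with mean $\alpha$ and $p$-th moment at least $\mu$ form a weakly compact convex set, on which $V_k$ is continuous and strictly convex. Let $D$ be any maximizer of $V_k$ on this set. The clique law shows that $V_k(D)\ge\mu$. It suffices to prove that $V_k(D)=\mu$ and that $D$ has the clique law or the star law.

\begin{claim}\label{CL:two}
The variable $D$ takes exactly two values, and $\E D^p=\mu$.
\end{claim}
\begin{proof}
Suppose that there are four disjoint sets of positive probability. Then some nonzero linear combination $\phi$ of their indicators is orthogonal to $1$, $D$ and $D^p$. For small $\varepsilon$, reweighting by $1\pm\varepsilon\phi$ gives two distinct admissible laws whose average is the law of $D$. This contradicts strict convexity. So $D$ takes at most three values, and it is not constant because $\mu>\alpha^p$.

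Suppose that $D$ takes three values $a<c<b$. Let $m$ be the average of its tail function $\Prob(D>\cdot)$ over $[a,b]$. For $y\in(a,b)$ and $h>0$, replace the tail function by $m+h/(y-a)$ on $[a,y)$ and by $m-h/(b-y)$ on $[y,b)$. The original tail corresponds to some pair $(c,h_0)$, and every nearby pair defines a random variable with mean $\alpha$. Up to additive constants, its $p$-th moment is $-hT(y)$, with $T$ as in Lemma~\ref{LEM:T}, and its value of $V_k$ is
\[
G(y,h):=(y-a)M_k\left(m+\frac h{y-a}\right)+(b-y)M_k\left(m-\frac h{b-y}\right).
\]
Since $M_k$ is convex, $G$ is jointly convex and is nondecreasing in $h$.

Let $y_\pm:=c\pm\varepsilon$ and $h_\pm:=h_0T(c)/T(y_\pm)$, so that the $p$-th moment is preserved. Lemma~\ref{LEM:T} gives $h_0\le(h_-+h_+)/2$. Therefore
\[
G(c,h_0)\le G\left(c,\frac{h_-+h_+}2\right)<\frac{G(y_-,h_-)+G(y_+,h_+)}2.
\]
The last inequality is strict because $M_k$ is strictly convex, and the pair $\left(\frac h{y-a},\frac h{b-y}\right)$ determines $y$ and so differs at the two points. This contradicts maximality.

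So $D$ takes two values $a<b$. With $\ell:=\Prob(D=b)$, we have
\[
V_k(D)=a+(b-a)M_k(\ell)=\alpha-(b-a)(\ell-M_k(\ell)).
\]
Contracting $D$ towards its mean strictly increases this quantity. Hence $\E D^p=\mu$.
\end{proof}

\subsection{Variables with two values}
A variable with values $a<b$ and mean $\alpha$ has $p$-th moment $\mu$ exactly when the chord from $(a,a^p)$ to $(b,b^p)$ passes through $(\alpha,\mu)$. This defines $b$ as a continuously differentiable function of $a\in[0,\alpha)$. Put
\[
\ell:=\frac{\alpha-a}{b-a},\qquad
\xi:=1-\frac ab,\qquad
\lambda:=\frac{b^p-a^p}{b-a}=b^q\psi(\xi),\qquad
\rho:=\frac{pb^q-\lambda}{\lambda-pa^q}.
\]
Then $1+\rho=p/\theta(\xi)$. By Fact~\ref{FACT:theta}, $\rho\ge1$ and $\rho$ is nondecreasing in $\xi$. Differentiating $(1-\ell)a^p+\ell b^p=\mu$ gives
\begin{equation}\label{eq:db}
\frac{db}{da}=\frac{1-\ell}{\ell\rho}.
\end{equation}
So $b$ strictly increases and $\ell$ strictly decreases with $a$. The value $a=0$ gives the clique law, and $a=1-u$ gives the star law, where $b=1$. The admissible range is therefore $0\le a\le1-u$.

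Write $\ell=1-w^k$. In this range $\ell\ge1-u^k\ge1-u$, so $db/da\le1/(1-u)$. Integrating from $a$ to $1-u$ gives $b\ge a/(1-u)$. Hence
\begin{equation}\label{eq:order}
w\le u\le\xi.
\end{equation}

For $\Phi\in\{C_k,S_k\}$, let $f_\Phi(a):=a+(b-a)\Phi(\ell)$. By~\eqref{eq:db},
\[
f_\Phi'(a)=\big(1-\Phi(\ell)-(1-\ell)\Phi'(\ell)\big)\left(1-\frac{R_\Phi}{\rho}\right),
\quad\text{where}\quad
R_\Phi:=\frac{(1-\ell)\big(\ell\Phi'(\ell)-\Phi(\ell)\big)}{\ell\big(1-\Phi(\ell)-(1-\ell)\Phi'(\ell)\big)}.
\]
The first factor is positive by strict convexity. Substitution gives $f_{C_k}(0)=f_{S_k}(1-u)=\mu$.

\begin{claim}\label{CL:clique}
We have $f_{C_k}\le\mu$ on $[0,1-u]$, with strict inequality in the interior.
\end{claim}
\begin{proof}
By Lemma~\ref{LEM:cross}, $f_{C_k}(1-u)\le f_{S_k}(1-u)=\mu$. So it suffices to show that $\rho/R_{C_k}$ is strictly increasing in $a$.

Regarding $\rho$ as a function of $(a,b)$ and using~\eqref{eq:db}, we have
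\[
\frac{d}{da}\log(1-\ell)=\frac{1+1/\rho}{b-a},\qquad
\frac{\partial\log\rho}{\partial a}=-\frac{1+1/\rho}{b-a}+\frac{pq\,a^{p-2}}{\lambda-pa^q},\qquad
\frac{\partial\log\rho}{\partial b}\ge0.
\]
Thus $(1-\ell)\rho$ is nondecreasing in $a$. Next, $C_k(\ell)=\ell^\gamma$ with $\gamma:=1+q/k$, and Taylor's formula gives
\[
\frac1{(1-\ell)R_{C_k}}=\gamma\int_0^1\frac{(1-s)(1-s+s/\ell)^{\gamma-1}}{\ell+s(1-\ell)}\,ds.
\]
This strictly decreases with $\ell$, so it strictly increases with $a$. The product of the two quantities is $\rho/R_{C_k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:key}]
Let $a$ be the smaller value of the maximizer $D$. If $C_k(\ell)\ge S_k(\ell)$, then Claim~\ref{CL:clique} gives $a\in\{0,1-u\}$ and $V_k(D)=\mu$, as required. So assume that $S_k(\ell)>C_k(\ell)$. Then $k\ge2$ and $V_k(D)=f_{S_k}(a)$. If $a=1-u$, we are again done. We derive a contradiction from $a<1-u$.

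By maximality, $f_{S_k}'(a)\le0$, that is, $\rho\le R_{S_k}$. Let $g$ and $X$ be as in Lemma~\ref{LEM:num}. By~\eqref{eq:S},
\[
1+R_{S_k}=\frac{\ell-S_k(\ell)}{\ell\big(1-S_k(\ell)-(1-\ell)S_k'(\ell)\big)}
=\frac{k\chi(w)}{\ell\,(\psi(w)-p\tau(w))}=\frac{k}{g\,\theta(w)}.
\]
Hence $\theta(\xi)\ge(pg/k)\theta(w)$. By~\eqref{eq:order} and Fact~\ref{FACT:theta}, this gives $pg\le k$ and
\[
1+\chi(\xi)\ge\theta(\xi)\ge\frac{pg}{kw}(1-X).
\]
Add $k\chi(w)=kqX$ to both sides. Lemma~\ref{LEM:num} then yields
\begin{equation}\label{eq:sum}
\chi(\xi)+k\chi(w)\ge q.
\end{equation}

Let $s:=b/\alpha-1>0$. Since $\alpha=b(1-w^k\xi)$, we have
\[
\E D^p=\alpha b^q(1-s\chi(\xi))
\qquad\text{and}\qquad
V_k(D)=\alpha(1-s\chi(w)).
\]
Both are at least $\mu$, and $\mu^{k+1}=\alpha^{k+1+q}$. Therefore
\[
1\le\frac{\E D^p\cdot V_k(D)^k}{\mu^{k+1}}
=(1+s)^q(1-s\chi(\xi))(1-s\chi(w))^k
<e^{s(q-\chi(\xi)-k\chi(w))},
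\]
contradicting~\eqref{eq:sum}.

The last assertion of the proposition follows because the clique law and the star law have $p$-th moment at most $M_{k+1}(\alpha)$, and the means $0$ and $1$ are trivial.
\end{proof}

\subsection{Proofs for Lemmas~\ref{LEM:cross} and~\ref{LEM:num}}\label{SUBSEC:ineq}
\begin{proof}[Proof of Lemma~\ref{LEM:cross}]
For real $j\ge1$, put
\[
z:=u^j,\qquad
E:=\frac qj\log\frac1{1-z}=q\log\frac1u\cdot\frac{\log(1-z)}{\log z},\qquad
\Gamma_j:=\frac{1-z}{z}\left(1-e^{-E}\right).
\]
Then $S_j(1-z)-C_j(1-z)=z(\Gamma_j-\chi(u))$. We have $\Gamma_1=\chi(u)$ and $\Gamma_{k+1}\ge\chi(u)$. So it suffices to show that $\Gamma_k\ge\min\{\Gamma_1,\Gamma_{k+1}\}$. Let
\[
\Lambda(z):=\frac{z}{-\log(1-z)}+\frac{1-z}{-\log z}=\int_0^1\big(z^s+(1-z)^s\big)\,ds.
\]
This function is concave and at least $1$, and $\Lambda(0)=1$. Viewing $E$ and $\Gamma$ as functions of $z$, we get
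\[
z(1-z)\frac{d\log E}{dz}=\Lambda
\qquad\text{and}\qquad
z(1-z)\frac{d\log\Gamma}{dz}=\frac{E\Lambda}{e^E-1}-1.
\]
So $d\Gamma/dz$ has the sign of
\[
\frac{\Lambda-1}{z}\cdot\frac zE-\frac{e^E-1-E}{E^2}.
\]
Both $(\Lambda-1)/z$ and $z/E$ are nonnegative and nonincreasing, while the last fraction is increasing in $z$. Thus the sign can change only from positive to negative, and the minimum of $\Gamma$ on any interval is attained at an endpoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:num}]
Suppose that the conclusion fails. Rearranging, we obtain
\begin{equation}\label{eq:fail}
\frac{kq}p-1<\left(1-\frac g{kw}\right)\left(\frac1X-1\right).
\end{equation}
Define $v\in[w,1)$ by $v+\dots+v^k=k/p$, and let $\sigma:=qw/(1-w)$. By Bernoulli's inequality,
\begin{equation}\label{eq:X}
X=\frac{1-(1+\sigma/q)^{-q}}{\sigma}\ge\frac1{1+\sigma}.
\end{equation}
So the right-hand side of~\eqref{eq:fail} is at most
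\[
\left(1-\frac g{kw}\right)\sigma=\frac qk\sum_{j=1}^k(k-j)w^j
\le\frac qk\sum_{j=1}^k(k-j)v^j=\frac{kq}p-\frac qk\sum_{j=1}^kjv^j.
\]
Let $A_i:=\sum_{j=1}^iv^{j-1}$ and $B_i:=\sum_{j=1}^ijv^{j-1}$. We have shown that $qvB_k<k$. Since $vA_k/k=1/p$, this says that
\begin{equation}\label{eq:AB}
\frac{A_i}{B_i}+\frac{vA_i}{i}>1
\end{equation}
for $i=k$. As $B_i-A_i=vB_{i-1}$, inequality~\eqref{eq:AB} is equivalent to $A_iB_i>iB_{i-1}$.

\medskip\noindent\textbf{Case 1:} $k\ge4$.

Both terms in~\eqref{eq:AB} are nonincreasing in $i$, so $A_4B_4>4B_3$. Also $A_4/B_4\ge A_k/B_k>1-1/p\ge1/2$. This means $v^2+2v^3<1$, and hence $v<2/3$. But then $A_4<3$ and $B_4=B_3+4v^3\le\frac43B_3$, a contradiction.

\medskip\noindent\textbf{Case 2:} $k=3$.

Now~\eqref{eq:AB} reads $6v^2+5v^3+3v^4>2+3v$, which forces $v>3/5$. Let $\ell:=1-w^3$. The hypothesis $S_3(\ell)>C_3(\ell)$ gives
\[
w^3qX<\ell(1-\ell^{q/3})\le\frac q3\,\ell\log\frac1\ell\le\frac q3\,w^3\left(1-\frac{w^3}2\right).
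\]
By~\eqref{eq:X},
\[
3<(1+\sigma)\left(1-\frac{w^3}2\right)=(1+(q-1)w)\,\frac{1-w^3/2}{1-w}.
\]
The right-hand side increases with $w$. Replacing $w$ by $v$ and using $p=3/(v+v^2+v^3)$, we get
\[
3<\left(2+\frac{2+v}{1+v+v^2}\right)\left(1-\frac{v^3}2\right)<\frac{10}3\cdot\frac9{10},
\]
a contradiction.

\medskip\noindent\textbf{Case 3:} $k=2$.

Let $m:=v+v^2=2/p$. The function
\[
Z(y):=\frac{1-w+w(1-w)^y}{(1-w^2)^{(y+1)/2}}
\]
is convex in $y$, and the hypothesis says that $Z(p)>1$. With $c:=\frac{w^2}{(1+w)(1-w^2)}$, we have
\[
Z(2)-1\le\frac{Z(2)^2-1}2=c\,\frac{2w^2-1}{2(1+w)},\qquad
Z(3)-1=c\,(2w-1),\qquad
Z(5)-1=c\,\frac{8w-2-5w^2}{1-w^2}.
\]

First let $2\le p\le3$. Convexity gives $(3-p)(1-2w^2)<2(p-2)(2w-1)(1+w)$. By monotonicity the same holds with $v$ in place of $w$. Multiplying by $m$, we get
\[
(3m-2)(1-2v^2)<4(1-m)(2v-1)(1+v).
\]
Since $2/3\le m\le1$, the left-hand side is nonnegative, and so $v>1/2$. But then $1-2v^2\ge2(1-m)\ge0$ and $3m-2\ge2(2v-1)(1+v)\ge0$, a contradiction.

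Now let $p>3$, so that $v<1/2$. We have $qv=\frac{(1-v)(2+v)}{1+v}$, and hence $\sigma\le\frac{qv}{1-v}\le2$. Since $q\ge2$, the formula in~\eqref{eq:X} gives $X\ge\frac{4+\sigma}{(2+\sigma)^2}$. Thus $\frac1X-1\le\frac{\sigma(3+\sigma)}{4+\sigma}\le\frac56\sigma$. Now~\eqref{eq:fail} gives $1-m<\frac5{12}qv$, that is, $2+5v<19v^2+12v^3$. This forces $v>2/5$, and in particular $p<5$. Convexity of $Z$ on $[3,5]$ gives
\[
(5-p)(1-2w)(1-w^2)<(p-3)(8w-2-5w^2).
\]
Again we may replace $w$ by $v$. Multiplying by $m$ and expanding, we obtain
\[
2-13v+25v^2-10v^3-10v^4+10v^5<0.
\]
At $2/5$ this polynomial has value $4/625$ and derivative $23/25$. Its second derivative $50-60v-120v^2+200v^3$ is positive on $[2/5,1/2]$. So the polynomial is positive on this interval, a contradiction.
\end{proof}

\section{Proofs for Theorems~\ref{THM:main},~\ref{THM:stab}, and~\ref{THM:counter}}\label{SEC:proofs}
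In this section $d:=r-t$.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
We prove that for all $r\ge d\ge1$, every $r$-kernel $W$ satisfies
\begin{equation}\label{eq:kernel}
\E D_{r-d}(W)^p\le M_{\lceil r/d\rceil}(\E W).
\end{equation}
For $r=d$, both sides equal $(\E W)^p$.

Let $r\ge2d$ and $k:=\lceil r/d\rceil$, and suppose that~\eqref{eq:kernel} holds for the pair $(r-d,d)$. For $\mathbf x\in\Omega^d$, the link $W_{\mathbf x}:=W(\mathbf x,\cdot)$ is an $(r-d)$-kernel of density $D_d(\mathbf x)$. So by Lemma~\ref{LEM:GR},
\begin{equation}\label{eq:step}
\E D_t^p=\E_{\mathbf x}\,\E D_{t-d}(W_{\mathbf x})^p\le\E M_{k-1}(D_d)\le V_{k-1}(D_t).
\end{equation}
If $(\mathrm K_{k-1})$ holds, then Proposition~\ref{PROP:key} gives~\eqref{eq:kernel} for the pair $(r,d)$.

For $d=1$, statement~\eqref{eq:kernel} is $(\mathrm K_r)$. Induction therefore proves $(\mathrm K_k)$ for every $k$. The inductive step is now available for every $d$, and it remains to treat $d<r<2d$. Here $2t<r$, and we may regard $D_{2t}(W)$ as a $2$-kernel over $\Omega^t$. Applying $(\mathrm K_2)$ to it gives~\eqref{eq:kernel}.

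When $d$ divides $r$, quasi-cliques and quasi-stars provide the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:stab}]
Suppose that the theorem fails for some $\delta$. Take counterexamples $\cH_n$ with $n\to\infty$ and $\varepsilon\to0$, and pass to a subsequence along which $D_t$ converges in law to some $D$. Let $\alpha:=\E D$. The empty and complete $r$-graphs are quasi-cliques, so $0<\alpha<1$. By~\eqref{eq:step} and continuity, $V_{k-1}(D)\ge\E D^p\ge M_k(\alpha)$. So $D$ has the clique law or the star law, by Proposition~\ref{PROP:key}.

Suppose that it has the clique law, and write $\alpha=x^r$. Then $D=x^d$ with probability $x^t$, and $D=0$ otherwise. Let $\cG_n$ consist of the $t$-sets on which $D_t>x^d/2$. Then $|\cG_n|=(x^t+o(1))\binom nt$, and only $o(n^r)$ edges of $\cH_n$ contain a $t$-set outside $\cG_n$. By Theorem~\ref{THM:KK}(i), the other edges contain at least $(x^{t+1}+o(1))\binom n{t+1}$ sets of size $t+1$. Each of these is complete in $\cG_n$. By Theorem~\ref{THM:KK}(ii), some set $U$ of $(x+o(1))n$ vertices contains all but $o(n^t)$ members of $\cG_n$. It therefore contains all but $o(n^r)$ edges of $\cH_n$. Comparing sizes, $\cH_n$ differs from $\binom Ur$ in $o(n^r)$ edges, a contradiction.

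If $D$ has the star law, then $1-D$ has the clique law, and the same argument applies to the complement of $\cH_n$.
\end{proof}

The construction below is modelled on the standard counterexamples, for small ground sets, in the Manickam--Mikl\'os--Singhi problem on nonnegative sums~\cite{MS}.

\begin{proof}[Proof of Theorem~\ref{THM:counter}]
Let $j:=\lceil\nu\rceil\in\{2,3\}$. Let $\gamma$ be the probability that a random $j$-subset of $[r]$ has at least two elements among the last $d$. Then
\[
\frac1\nu-\gamma=\frac{d(r-d)}{r(r-1)}\ \text{ if }j=2,
\qquad
\frac1\nu-\gamma=\frac{d(r-d)(r-2d)}{r(r-1)(r-2)}\ \text{ if }j=3.
\]
So $\gamma<1/\nu$. Fix $c>0$ with $(1-e^{-c})/c>\gamma$, and let $\beta:=(c/p)^\nu$ and $\alpha:=1-\beta$. As $p\to\infty$ we have $p\beta\to0$, and
\begin{equation}\label{eq:losses}
1-C_\nu(\alpha)\sim\frac{p\beta}{\nu},\qquad
1-S_\nu(\alpha)=\beta\,\psi(c/p)\sim\frac{1-e^{-c}}c\,p\beta.
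\end{equation}

Let $\cH_n$ consist of the $r$-sets with fewer than $j$ vertices in a fixed set $U$ of size $\lfloor sn\rfloor$. Choose $s$ so that the limiting density is $\alpha$. Then $\beta\sim\binom rjs^j$ as $p\to\infty$. Let $W$ be the limiting kernel, and let $Y$ count how many of its first $t$ arguments lie in $U$. Since $1-D_t^p\le\min\{1,\,p(1-D_t)\}$,
\[
1-\E D_t^p\le\Prob(Y\ge j-1)+p\,\Prob(W=0,\ Y\le j-2)=O(s^{j-1})+(\gamma+o(1))p\beta.
\]
Now $p\beta=\Theta(s^{j-j/\nu})$ and $j/\nu>1$, so $s^{j-1}=o(p\beta)$. By~\eqref{eq:losses}, $\E D_t^p>M_\nu(\alpha)$ for all large $p$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
Since $M_k$ is increasing, Theorem~\ref{THM:main} turns any bound on the Tur\'an density $\pi(\mathcal F)$ of a family of $r$-graphs into a bound on the $(t,p)$-Tur\'an density defined in~\cite{CILLP}:
\[
\pi_{t,p}(\mathcal F)\le\frac{M_{\lceil r/(r-t)\rceil}(\pi(\mathcal F))}{((r-t)!)^p}
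\qquad\text{for all }p\ge2.
\]

We have not solved the problem of~\cite{CILLP} in full. Our results are asymptotic, and two ranges of parameters remain. The first is $1<p<2$, where the proofs of Lemmas~\ref{LEM:scale}(ii) and~\ref{LEM:T} break down. (For $p\le1$ the maximum is $\alpha^p+o(1)$, by Jensen's inequality and a random construction.)

\begin{problem}
Does Theorem~\ref{THM:main} hold for $1<p<2$?
\end{problem}

The second range is that of non-integral $r/(r-t)$. The analogy with the Manickam--Mikl\'os--Singhi problem suggests that divisibility stops mattering once this ratio is large.

\begin{problem}
Is it true that $N_{t,p}(\cH)\le M_{r/(r-t)}(\alpha(\cH))$ for every $r$-graph $\cH$ whenever $t\ge3r/4$ and $p\ge2$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AC} R. Ahlswede and N. Cai. A counterexample to Kleitman's conjecture concerning an edge-isoperimetric problem. \emph{Combin. Probab. Comput.} 8 (1999), 301--305.
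\bibitem{AK} R. Ahlswede and G. O. H. Katona. Graphs with maximal number of adjacent pairs of edges. \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.
\bibitem{CILLP} W. Chen, D. I\v{l}kovi\v{c}, J. Le\'on, X. Liu and O. Pikhurko. Nondegenerate Tur\'an problems under $(t,p)$-norms. arXiv preprint, 2024.
\bibitem{Gale} D. Gale. A theorem on flows in networks. \emph{Pacific J. Math.} 7 (1957), 1073--1082.
\bibitem{Har} L. H. Harper. On a problem of Kleitman and West. \emph{Discrete Math.} 93 (1991), 169--182.
\bibitem{Kat} G. O. H. Katona. A theorem of finite sets. In \emph{Theory of Graphs}, Academic Press, 1968, 187--207.
\bibitem{Kee} P. Keevash. Shadows and intersections: stability and new proofs. \emph{Adv. Math.} 218 (2008), 1685--1703.
\bibitem{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun. Multipodal structure and phase transitions in large constrained graphs. \emph{J. Stat. Phys.} 168 (2017), 233--258.
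\bibitem{Kru} J. B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.
\bibitem{MS} N. Manickam and N. M. Singhi. First distribution invariants and EKR theorems. \emph{J. Combin. Theory Ser. A} 48 (1988), 91--103.
\bibitem{RW} C. Reiher and S. Wagner. Maximum star densities. \emph{Studia Sci. Math. Hungar.} 55 (2018), 238--259.
\bibitem{RS} C. A. Rogers and G. C. Shephard. Some extremal problems for convex bodies. \emph{Mathematika} 5 (1958), 93--102.
\bibitem{Ryser} H. J. Ryser. Combinatorial properties of matrices of zeros and ones. \emph{Canad. J. Math.} 9 (1957), 371--377.
\bibitem{Zeng} J. Zeng. Uniform asymptotics for the Kleitman--West problem. arXiv:2611.05162, 2026.
\bibitem{Deg} \emph{Maximizing the sum of squared degrees in every fixed rank.} arXiv:2612.24469, 2026.
\end{thebibliography}
\end{document}
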